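# A short proof of localization for annealed Brownian motion in a heavy-tailed Poissonian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukushima proved that annealed Brownian motion in a Poissonian potential with tail $|x|^{-\alpha}$, $d<\alpha<d+2$, stays within distance $t^{(\alpha-d+2)/(4\alpha)}(\log t)^{1/2+\delta}$ of the origin. We give a short, self-contained proof, which also replaces $(\log t)^{1/2+\delta}$ by the optimal order $\sqrt{\log t}$. The idea is to measure the potential from the random principal eigenvalue, which then cancels and never has to be located. We also derive the limit shape of the potential and the Ornstein–Uhlenbeck scaling limit.

## 1. Introduction

Let $d\ge1$ and $d<\alpha<d+2$. Let $\omega=\{\omega_i\}$ be a Poisson process of unit intensity in $\mathbb R^d$, with law $\mathbb P$, and put
$$v(x)=|x|^{-\alpha}\wedge1,\qquad V(x)=\sum_i v(x-\omega_i).$$
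Let $X$ be a standard Brownian motion, with law $P_x$ when started at $x$. The annealed measure is the probability measure
$$dQ_t=\frac1{Z_t}\exp\Big(-\int_0^tV(X_s)\,ds\Big)\,d(\mathbb P\otimes P_0).$$
We use the scales
$$\ell=t^{1/\alpha},\qquad r=t^{(\alpha-d+2)/(4\alpha)},\qquad T=t/r^2 .$$
Each of $r$, $\ell/r$ and $T$ is a positive power of $t$, and
$$\ell^{d-\alpha-2}=r^{-4},\qquad T=\ell^{d-2}r^2\le \ell^d=o(t).\tag{1}$$
Throughout, $t$ is large. Positive constants $c,C$ depend only on $d$ and $\alpha$, and may change from line to line unless they carry a subscript.

### Previous results

Pastur [P] found the leading term of $\log Z_t$. Fukushima [F1] found the second term, using the large deviation theory of Gärtner and König [GK]. For compactly supported $v$, confinement of the path is due to Sznitman [S1] and Povel [Po]. For the present model, the main theorem of Fukushima [F2, Theorem 1.1] states that
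$$Q_t\Big(\sup_{s\le t}|X_s|\le r(\log t)^{1/2+\delta}\Big)\to1\qquad\text{for every }\delta>0.\tag{2}$$

The only earlier proof I know of is in Sections 2–4 of [F2]. It has three stages.

1. A crossing argument gives localization at the larger scale $\sqrt{r\ell}$. It uses the second-order asymptotics, from [F1], of both $Z_t$ and the integrated density of states.
2. This weak localization is used to show that $V$ is locally a parabola.
3. A second crossing argument, inside the parabola, gives (2).

### What is new

**Theorem 1.** *For all large $t$ and all $0<a\le \ell/r$,*
$$Q_t\Big(\sup_{s\le t}|X_s|>ar\Big)\le Ct^{2d+1}e^{-ca^2}+e^{-T/2}.$$
*In particular, $Q_t(\sup_{s\le t}|X_s|\le Kr\sqrt{\log t})\to1$ for some $K=K(d,\alpha)$, and (2) holds.*

The complete proof is Section 2. It works at the scale $r$ from the start. It needs no weak localization, no limit shape, no density of states and no large deviation principle. A crude lower bound replaces the asymptotics of $Z_t$.

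The new step is the following. Let $\lambda$ be the principal Dirichlet eigenvalue of $-\frac12\Delta+V$ in a large box. In [F2], both $V$ and $\lambda$ are compared with a deterministic level. The error in this comparison is much larger than the relevant energy $r^{-2}$, which makes a second pass necessary.

We compare $V$ with $\lambda$ directly. The weight of an environment is at most $e^{-t\lambda}$ times a power of $t$. So $\lambda$ cancels in the $Q_t$-expectation of
$$\exp\Big\{-t\Big(\frac{V(x)+V(y)}2-\lambda\Big)\Big\},$$
leaving an explicit Poisson integral. Markov's inequality then shows that $V$ has a single well, of the correct width.

Three ingredients have counterparts in [F2]: the use of a two-point Laplace transform (Lemma 2.3 there), the comparison of $Z_t$ with $\mathbb Ee^{-t\lambda}$ (Lemma 2.4 there), and the observation that an escaping path must pay either in potential or in speed. The versions needed here are proved in full.

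Section 3 deduces the limit shape of the potential and the scaling limits of the occupation measure and the path [F2, Theorems 1.2, 1.3, 1.5]. It also shows that the order $\sqrt{\log t}$ is optimal. The height of the minimum of $V$ [F2, Theorem 1.4] is not treated here.

### Standard facts

We use the following textbook facts; see [LP] for (P) and [S2] for (FK).

**(P)** For integrable $f\ge0$, we have $\mathbb Ee^{-\sum f(\omega_i)}=\exp(-\int(1-e^{-f}))$. Under the probability measure proportional to $e^{-\sum f(\omega_i)}d\mathbb P$, the process $\omega$ is Poisson with intensity $e^{-f}$. For a Poisson process of intensity $\rho$, a sum $\sum\psi(\omega_i)$ has mean $\int\psi\rho$ and variance $\int\psi^2\rho$, when these converge absolutely.

**(B)** We have $P_0(\sup_{[0,s]}|X|\ge b)\le4d\,e^{-b^2/(2ds)}$. For $s\ge1$, we have $P_0(\sup_{[0,s]}|X|\le1)\ge e^{-Cs}$.

**(FK)** Let $D$ be an open cube and let $V\ge0$ be continuous on $\mathbb R^d$. The operators
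$$S_sf(x)=E_x\big[e^{-\int_0^sV(X)}f(X_s);\ X_{[0,s]}\subset D\big]$$
form a self-adjoint semigroup on $L^2(D)$. There are $\lambda>0$ and $\phi\ge0$ with $\|\phi\|_2=1$ such that $\|S_s\|=e^{-s\lambda}$ and $S_s\phi=e^{-s\lambda}\phi$.

We also need two elementary observations. Since $v(x)=(|x|\vee1)^{-\alpha}$,
$$V(x')\le(1+|x-x'|)^\alpha V(x).\tag{3}$$
As $\mathbb EV(0)<\infty$, it follows that $V$ is almost surely finite and continuous. Next, by scaling, for $p>d$ and $b>0$,
$$\int|y|^{-p}e^{-bt|y|^{-\alpha}}dy=C_{p,b}\,\ell^{d-p}.\tag{4}$$

We call a quantity *negligible* if it is $O(t^{-N})$ for every $N$.

## 2. Proof of Theorem 1

Put $M=\mathbb Ee^{-tV(0)}$ and $D=(-t,t)^d$. Let $S_s$, $\lambda$ and $\phi$ be given by (FK), and put $u_s=S_s1$. These depend on $\omega$.

### Three lemmas

**Lemma 1.** $Z_t\ge Me^{-CT}$ *and* $Z_t\ge e^{-C\ell^d}$.

*Proof.* Apply Jensen's inequality under the probability measure $M^{-1}e^{-tV(0)}d\mathbb P$. By (P), this gives
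$$\frac{Z_t}M\ge E_0\exp\Big(-\int_0^tw(X_s)\,ds\Big),\qquad w(x)=\int\big(v(y-x)-v(y)\big)e^{-tv(y)}dy .$$
Let $|x|\le r$. The region $|y|\le2r$ contributes at most $Cr^de^{-(\ell/2r)^\alpha}$ to $w(x)$, which is negligible. For $|y|>2r$,
$$v(y-x)-v(y)=-x\cdot\nabla v(y)+O(r^2|y|^{-\alpha-2}),$$
and the first term integrates to zero because it is odd in $y$. By (4) and (1),
$$w(x)\le Cr^2\ell^{d-\alpha-2}=Cr^{-2}.$$
Hence, by (B) and scaling,
$$Z_t/M\ge e^{-CT}P_0\Big(\sup_{s\le t}|X_s|\le r\Big)\ge e^{-C'T}.$$
The second claim follows from $T\le\ell^d$ and $-\log M\le\int(1\wedge t|y|^{-\alpha})\,dy=C\ell^d$. ∎

**Lemma 2.** *Put $q(x,y)=(|x-y|\wedge\ell)^2/r^2$. There is $c_1>0$ such that, for all $x,y$,*
$$\mathbb E\,e^{-t(V(x)+V(y))/2}\le M e^{-c_1Tq(x,y)} .$$

*Proof.* Let $f_x(z)=e^{-tv(z-x)/2}$. As in the usual computation of the Hellinger affinity of two Poisson processes, write
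$$1-f_xf_y=\tfrac12(1-f_x^2)+\tfrac12(1-f_y^2)+\tfrac12(f_x-f_y)^2 .$$
By (P), the expectation therefore equals $M\exp(-\frac12\|f_x-f_y\|_2^2)$.

Let $h=|x-y|>0$, and take $z$ in the ball of radius $\ell$ centred at $x+3\ell(x-y)/h$. Then $2\ell\le|z-x|\le4\ell$ and
$$(z-x)\cdot(x-y)\ge2\ell h\ge\tfrac12h|z-x|,$$
so $|z-y|\ge|z-x|+h/2$. The function $s\mapsto\exp(-\frac12(s/\ell)^{-\alpha})$ is increasing, with derivative at least $c/\ell$ on $[2\ell,5\ell]$. Thus $f_y-f_x\ge c(h\wedge\ell)/\ell$ on this ball, and
$$\|f_x-f_y\|_2^2\ge c\,\ell^{d-2}(h\wedge\ell)^2=c\,Tq(x,y).\qquad∎$$

**Lemma 3.** *For all $s\ge0$ and $x\in D$,*
$$u_s(x)\le|D|^{1/2}e^{-(s-1)\lambda}.\tag{5}$$
*Moreover,*
$$\mathbb E\,e^{-(t+1)\lambda}\le|D|\,Z_t.\tag{6}$$

*Proof.* The kernel of $S_1$ is dominated by the standard Gaussian density, whose $L^2$ and $L^\infty$ norms are at most $1$. For $s\ge1$, Cauchy–Schwarz gives
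$$u_s(x)=S_1u_{s-1}(x)\le\|u_{s-1}\|_2\le|D|^{1/2}e^{-(s-1)\lambda}.$$
For $s<1$, (5) holds because $u_s\le1$.

Next, $e^{-\lambda}=\langle\phi,S_1\phi\rangle\le\|\phi\|_1^2$. Therefore
$$\int_Du_t=\|S_{t/2}1\|_2^2\ge\langle S_{t/2}1,\phi\rangle^2=e^{-t\lambda}\|\phi\|_1^2\ge e^{-(t+1)\lambda}.$$
By stationarity, $\mathbb Eu_t(x)\le Z_t$ for every $x$. This gives (6). ∎

### Step 1: the potential has a single well

Let $A=\{\lambda\le1,\ X_{[0,t]}\subset D\}$. By (B), (5) and Lemma 1,
$$Q_t(A^c)\le e^{C\ell^d}\big(4d\,e^{-t/(2d)}+|D|^{1/2}e^{-(t-1)}\big)\le e^{-ct}.$$
Define
$$F(x,y)=r^2\Big(\frac{V(x)+V(y)}2-\lambda\Big)-c_1q(x,y).$$
When $\lambda\le1$, (5) gives $u_t(0)e^{t\lambda}\le e|D|^{1/2}$. Since $Tr^2=t$, Lemmas 2 and 1 give the key estimate
$$\begin{aligned}
Q_t\big[e^{-TF(x,y)};A\big]
&=\frac{e^{c_1Tq(x,y)}}{Z_t}\,\mathbb E\Big[u_t(0)e^{t\lambda}\,e^{-t(V(x)+V(y))/2};\ \lambda\le1\Big]\\
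&\le e|D|^{1/2}\frac M{Z_t}\le e^{C_1T}.
\end{aligned}$$
By Markov's inequality, for each pair $x,y$,
$$Q_t\big(A\cap\{F(x,y)\le-C_1-1\}\big)\le e^{-T}.\tag{7}$$

To treat all pairs at once, put $C_2=C_1+2$ and
$$G=\{\omega:\ \lambda\le1\ \text{ and }\ F\ge-C_2\text{ on }D\times D\}.$$
Fix a $1/t$-net of $D$ with at most $Ct^{2d}$ points. Suppose that $\lambda\le1$ and $F(x,y)<-C_2$ for some $x,y\in D$. Then
$$\tfrac12(V(x)+V(y))\le1+c_1\ell^2r^{-4}=1+c_1\ell^{d-\alpha}\le2 .$$
By (3), the nearest net points $x',y'$ satisfy
$$F(x',y')\le F(x,y)+\frac{Cr^2}t+\frac{C\ell}{tr^2}\le-C_1-1 .$$
A union bound in (7) now gives
$$Q_t\big((A\cap G)^c\big)\le e^{-ct}+Ct^{4d}e^{-T}\le e^{-T/2}.\tag{8}$$

Let $a\le\ell/r$ satisfy $c_1a^2\ge2C_2$. Define the *well*
$$\Lambda=\{x\in D:\ r^2(V(x)-\lambda)<c_1a^2/2\}.$$
For $\omega\in G$,
$$r^2(V-\lambda)\ge-C_2\ \text{ on }D,\qquad\quad |x-y|<ar\ \text{ for all }x,y\in\Lambda.\tag{9}$$
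The first statement is $F(x,x)\ge-C_2$. For the second, $F(x,y)\ge-C_2$ gives $q(x,y)<a^2$. That is, $|x-y|\wedge\ell<ar\le\ell$.

### Step 2: the path stays near the well

Divide $[0,t]$ into $n=\lceil T\rceil$ closed intervals of equal length $\tau\in[r^2/2,r^2]$. Call an interval *good* if the corresponding piece of the path meets $\Lambda$ and has diameter at most $ar$. Otherwise call it *bad*.

If $\omega\in G$ and all intervals are good, then every point of the path, including $X_0=0$, is within $ar$ of $\Lambda$. By (9), we then have $\sup_{s\le t}|X_s|\le3ar$.

Fix $\omega\in G$. A bad piece either avoids $\Lambda$ or has diameter greater than $ar$. So by (9) and (B), for every $x\in D$,
$$E_x\Big[e^{-\int_0^\tau V(X)};\ X_{[0,\tau]}\subset D,\ [0,\tau]\text{ bad}\Big]
\le e^{-\tau\lambda}\Big(e^{-c_1a^2/4}+4d\,e^{C_2}e^{-a^2/(8d)}\Big)
\le Ce^{-\tau\lambda}e^{-ca^2}.$$
Apply the Markov property at the two ends of the $k$th interval, and bound the parts before and after it by (5). This gives
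$$E_0\Big[e^{-\int_0^tV(X)};\ X_{[0,t]}\subset D,\ k\text{th interval bad}\Big]\le C|D|\,e^{-(t-2)\lambda}e^{-ca^2}.$$
On $G$ we have $e^{-(t-2)\lambda}\le e^3e^{-(t+1)\lambda}$. Integrating over $G$ and using (6),
$$Q_t\big(A\cap G\cap\{k\text{th interval bad}\}\big)\le C|D|^2e^{-ca^2}.$$
Sum over the $n\le t$ intervals and add (8):
$$Q_t\Big(\sup_{s\le t}|X_s|>3ar\Big)\le Ct^{2d+1}e^{-ca^2}+e^{-T/2}.$$
This also holds when $c_1a^2<2C_2$, since the right side then exceeds $1$. Replacing $a$ by $a/3$ proves Theorem 1. ∎

## 3. Consequences: limit shape, scaling limits and optimality

Put $L=\log t$, and rescale:
$$Y_s=r^{-1}X_{r^2s},\qquad U(x)=r^2V(rx),\qquad \bar Y=\frac1T\int_0^TY_s\,ds .$$
Then $Y$ is a standard Brownian motion under $P_0$, and the weight defining $Q_t$ is $\exp(-\int_0^TU(Y_s)\,ds)$.

Let $m=m(\omega)$ be a measurably chosen minimizer of $U$ on the closed ball $B(0,L)$. With $\sigma_d$ the area of the unit sphere, define $\theta>0$ and $g$ by
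$$\theta^2=\frac{\alpha(\alpha+2-d)}d\int|y|^{-\alpha-2}e^{-|y|^{-\alpha}}dy=\frac{\alpha\sigma_d}d\,\Gamma\Big(\frac{2\alpha-d+2}\alpha\Big),\qquad g(x)=\frac{\theta^2|x|^2}2 .$$
In the notation of [F2], $\theta^2=2C(d,\alpha)$. The deviation of $U$ from a parabola centred at $b$ is
$$\mathcal E(b,R)=\sup_{|x|\le R}|U(b+x)-U(b)-g(x)| .$$
Call a random variable $\eta_t$ *polynomially small* if $Q_t(|\eta_t|\le t^{-\kappa})\to1$ for some $\kappa>0$.

**Theorem 2.** *The following hold under $Q_t$ as $t\to\infty$.*

**(a)** *$\mathcal E(m,L)$ and $|m-\bar Y|$ are polynomially small.*

**(b)** *The bounded-Lipschitz distance between $T^{-1}\int_0^T\delta_{Y_s}ds$ and the Gaussian law $N(m,(2\theta)^{-1}I)$ tends to $0$ in probability.*

**(c)** *On each bounded time interval, $Y$ converges in law, in the uniform topology, to the solution of*
$$d\zeta_s=d\beta_s-\theta(\zeta_s-\mu)\,ds,\qquad\zeta_0=0 .$$
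*Here $\beta$ is a Brownian motion and $\mu\sim N(0,\theta^{-1}I)$ is independent of $\beta$.*

**(d)** *There is $\varepsilon>0$ such that $Q_t(\sup_{s\le t}|X_s|\le\varepsilon r\sqrt{\log t})\to0$.*

Parts (a), (b) and (c) give Theorems 1.2, 1.3 and 1.5 of [F2]. For (a) we follow the conditional mean and variance computation of [F2, Section 3], which is shorter once Theorem 1 is available. For (b) and (c), a comparison on time intervals of length $L$ replaces the large deviation and eigenfunction arguments of [F2].

### Proof of (a)

We first show that
$$\mathcal E(\bar Y,2L)\ \text{ is polynomially small.}\tag{10}$$
By Theorem 1, we may condition on a path with $\sup|X_s|\le rL$. Translate space so that $\int_0^tX_s\,ds=0$. The path then lies in $B(0,R)$, where $R=2rL$. Write $\mathbf E$ for the conditional expectation. All bounds below are uniform in the path.

By (P), $\omega$ is conditionally Poisson with intensity
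$$\rho(y)=\exp\Big(-\int_0^tv(y-X_s)\,ds\Big).$$
The mean number of points in $B(0,2R)$ is at most $CR^de^{-(\ell/3R)^\alpha}$, which is negligible. So we may replace $V$ by
$$V^*(x)=\sum_{|\omega_i|>2R}v(x-\omega_i),$$
which is smooth on $B(0,R)$.

Put $\rho_0(y)=e^{-t|y|^{-\alpha}}$ and $\rho_1(y)=e^{-t(2|y|)^{-\alpha}}$. Expand $v(y-X_s)$ about $y$; the linear term has time integral zero. For $|y|>2R$ this gives
$$\rho(y)\le\rho_1(y),\qquad|\rho(y)-\rho_0(y)|\le CtR^2|y|^{-\alpha-2}\rho_1(y).$$

Let $J_k=\int_{|y|>2R}(\nabla^kv)(-y)\rho_0(y)\,dy$. By symmetry, $J_1=0$ and $J_2$ is a multiple of the identity. Since $\Delta|y|^{-\alpha}=\alpha(\alpha+2-d)|y|^{-\alpha-2}$, we get $J_2=\theta^2r^{-4}I$ up to a negligible error.

Now use $|\nabla^kv(y)|\le C|y|^{-\alpha-k}$, the mean and variance formulas in (P), and (4):
$$\mathbf E\,|\nabla^kV^*(0)-J_k|\le C\big(R^2\ell^{d-\alpha-k-2}+\ell^{d/2-\alpha-k}\big)\qquad(k=1,2),$$
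$$\mathbf E\sup_{B(0,R)}|\nabla^3V^*|\le C\ell^{d-\alpha-3}.$$
Taylor's formula and (1) then give
$$\begin{aligned}
r^2\,\mathbf E\sup_{|x|\le R}\Big|V^*(x)-V^*(0)-\frac{\theta^2|x|^2}{2r^4}\Big|
&\le Cr^2\ell^{d-\alpha}\Big(\frac{R^3}{\ell^3}+\ell^{-d/2}\frac R\ell\Big)\\
&\le CL^3\Big(\frac r\ell+T^{-1/2}\Big).
\end{aligned}$$
Markov's inequality proves (10).

If $|\bar Y|\le L$, then $U(m)\le U(\bar Y)$, and hence $g(m-\bar Y)\le\mathcal E(\bar Y,2L)$. So $|m-\bar Y|$ is polynomially small. Finally, whenever $|b-\bar Y|\le L$, expanding the square gives
$$\mathcal E(b,L)\le2\,\mathcal E(\bar Y,2L)+\theta^2L\,|b-\bar Y|.\tag{11}$$
Taking $b=m$ completes the proof. ∎

### Comparison with the harmonic potential

For a law $\Pi$ on paths $\gamma:[0,L]\to\mathbb R^d$, let $\Pi^f$ be the probability measure proportional to $\exp(-\int_0^Lf(\gamma_s)\,ds)\,d\Pi$. Let $H$ be the set of paths that stay in $B(0,L)$. If $|f-f(0)-g|\le\eta$ on $B(0,L)$, then
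$$\|\Pi^f-\Pi^g\|_{TV}\le\Pi^f(H^c)+\Pi^g(H^c)+e^{2\eta L}-1.\tag{12}$$
Indeed, after conditioning both measures on $H$, their density ratio lies in $[e^{-2\eta L},e^{2\eta L}]$.

Let $\xi$ solve $d\xi_s=d\beta_s-\theta\xi_s\,ds$, with $\xi_0\sim N(0,\theta^{-1}I)$ independent of $\beta$. By Girsanov's and Itô's formulas, its law on $[0,L]$ is proportional to
$$e^{-\theta|\gamma_L|^2/2}\exp\Big(-\int_0^Lg(\gamma_s)\,ds\Big)\int dx\,P_x(d\gamma).$$
Together with Gaussian regression, this identifies $\Pi^g$ in two cases.

* If $\Pi$ is the Brownian bridge from $x$ to $z$, then $\Pi^g$ is the law of $\xi$ given $\xi_0=x$ and $\xi_L=z$. This is the law of
$$\xi_s+\frac{\sinh(\theta(L-s))}{\sinh(\theta L)}(x-\xi_0)+\frac{\sinh(\theta s)}{\sinh(\theta L)}(z-\xi_L).\tag{13}$$

* If $\Pi$ is the law of $(z+\beta_s-\beta_L)_{s\le L}$, then $\Pi^g$ is the law of $\xi$ given $\xi_L=z$. This is the law of
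$$\xi_s+\frac{\cosh(\theta s)}{\cosh(\theta L)}(z-\xi_L).\tag{14}$$

We have $\sup_{[0,L]}|\xi|\le|\xi_0|+2\sup_{[0,L]}|\beta|$, which has mean $O(\sqrt L)$. So in both cases
$$\Pi^g(H^c)\to0\qquad\text{uniformly in }|x|,|z|\le L^{3/4}.\tag{15}$$

### Proof of (b)

By Theorem 1 and (a), $\sup_{s\le T}|Y_s-m|\le L^{3/4}$ with probability tending to $1$.

Fix a block $[jL,(j+1)L]\subset[0,T]$, and put $\gamma_s=Y_{jL+s}-m$. Given $\omega$, $\gamma_0$ and $\gamma_L$, the law of $\gamma$ under $Q_t$ is $\Pi^f$, where $\Pi$ is the Brownian bridge and $f=U(m+\cdot)$. The mean of $\Pi^f(H^c)$ is $Q_t(\gamma\notin H)$, which tends to $0$. So (a), (12) and (15) show that $\|\Pi^f-\Pi^g\|_{TV}\to0$ in probability, uniformly in $j$.

Let $\psi$ be bounded and Lipschitz, and let $\nu=N(0,(2\theta)^{-1}I)$. For $|x|,|z|\le L^{3/4}$, the two correction terms in (13) change the time average of $\psi$ by $O(L^{-1/4})$ in mean. The ergodic theorem for $\xi$, whose invariant law is $\nu$, therefore gives
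$$\sup_j\ Q_t\Big[\,\Big|\frac1L\int_{jL}^{(j+1)L}\psi(Y_s-m)\,ds-\int\psi\,d\nu\Big|\,\Big]\to0 .$$
Average over $j$, noting that $L/T\to0$. This shows that the occupation measure of $Y-m$ converges weakly to $\nu$ in probability. The bounded-Lipschitz distance metrizes weak convergence and is translation invariant, so (b) follows. ∎

### Proof of (c)

Let $b=(T-L)^{-1}\int_L^TY_s\,ds$. Then $|b-\bar Y|\le2(L/T)\sup_{s\le T}|Y_s|$ is polynomially small. By (10) and (11), so is $\mathcal E(b,L)$. Also $\sup_{s\le T}|Y_s-b|\le L^{3/4}$ with probability tending to $1$.

Let $\mathcal G$ be the $\sigma$-field generated by $(Y_s-Y_L)_{L\le s\le T}$ and $U(Y_L+\cdot)$. Under $\mathbb P\otimes P_0$, it is independent of $(Y_s)_{s\le L}$, by independence of increments and stationarity of $U$. The following are $\mathcal G$-measurable:
$$z=Y_L-b,\qquad f=U(b+\cdot),\qquad\int_L^TU(Y_s)\,ds .$$
Put $\gamma_s=Y_s-b=z+Y_s-Y_L$ for $s\le L$. Under $Q_t$, the law of $\gamma$ given $\mathcal G$ is therefore $\Pi^f$, where $\Pi$ is the law of $(z+\beta_s-\beta_L)_{s\le L}$.

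As in (b), it follows from (12) and (15) that $\|\Pi^f-\Pi^g\|_{TV}\to0$ in probability. On a fixed interval $[0,s_0]$, the correction term in (14) tends to $0$ in probability, uniformly in $s$ and in $|z|\le L^{3/4}$. Hence $\gamma$ converges in law to $\xi$ on $[0,s_0]$.

Since $Y_0=0$, we have $Y=\gamma-\gamma_0$, which converges in law to $\xi-\xi_0$. This is the process $\zeta$ with $\mu=-\xi_0$. ∎

### Proof of (d)

Put $a=\varepsilon\sqrt L$. If $\sup_{s\le T}|Y_s|\le a$ and $\mathcal E(\bar Y,2L)\le1$, then the oscillation of $U$ on $B(0,4a)$ is at most $13\theta^2a^2$.

Condition on an $\omega$ with this oscillation bound, and on positions $Y_0,Y_1,\dots,Y_{\lfloor T\rfloor}$ in $B(0,a)$. The pieces of the path between consecutive integer times are then independent weighted Brownian bridges.

An unweighted bridge leaves $B(0,a)$ but stays in $B(0,4a)$ with probability at least $e^{-Ca^2}$. To see this, require its midpoint to lie within distance $1$ of a fixed point of norm $2a$, and each half to stay within distance $a$ of its chord.

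The weights of two pieces lying in $B(0,4a)$ differ by a factor of at most $e^{13\theta^2a^2}$. So each weighted piece stays in $B(0,a)$ with probability at most $(1+e^{-Ca^2})^{-1}$. By (10),
$$Q_t\Big(\sup_{s\le T}|Y_s|\le a\Big)\le o(1)+\big(1+t^{-C\varepsilon^2}\big)^{-\lfloor T\rfloor}.$$
Since $T$ is a positive power of $t$, this tends to $0$ when $\varepsilon$ is small. ∎
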